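\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\e}{{\bf e}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Te}{\mathscr T_\ep}
\newcommand{\Pe}{\mathscr P_\ep}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
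\newtheorem{Exa}[Thm]{Example}

\title{Homogenization of an elastodynamics system with a soft phase and an arbitrary strong magnetic field: from conservative memory to fractional viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the linear elastodynamics system in an $\ep$-periodic composite with a soft phase, placed in a magnetic field $\la_\ep\,b(x/\ep)$. Here $b$ is any bounded periodic function and $\la_\ep$ tends to infinity at any rate. Briane and Casado-D\'iaz treated $\la_\ep=1/\ep$ for a field with zero mean in the hard phase, and with no zeros and an $H^1$ direction in the soft phase. Without these assumptions we show that the hard phase keeps zero, one or three degrees of freedom. If $\ep\la_\ep$ has a finite limit, the displacement two-scale converges strongly to the solution of an explicit conservative problem with memory, and we compute the energy lost in the limit. If $\ep\la_\ep\to\infty$, strong convergence holds up to a subsequence, and the extraction cannot be avoided. Under a nondegeneracy condition at the interface we find the limit for all intensities. Three further critical sizes appear: $\ep^{-4/3}$, $\ep^{-2}$ and $\ep^{-4}$. At the first one, boundary layers produce a dissipative viscoelastic law of fractional order $3/2$.
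\end{abstract}

\section{Introduction}
We consider, as $\ep\to0$, the displacement $u_\ep$ of an elastic body $\Om\subset\RR^3$ governed by
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\displaystyle\partial^2_{tt}u_\ep-\Div\Big(\bA_\ep\Big(\frac x\ep\Big)\e(u_\ep)\Big)+\la_\ep\,b\Big(\frac x\ep\Big)\times\partial_tu_\ep=f&\text{in }(0,\infty)\times\Om\\[2mm]
u_\ep=0&\text{on }(0,\infty)\times\partial\Om\\[1mm]
u_\ep(0,\cdot)=u^0,\quad\partial_tu_\ep(0,\cdot)=v^0&\text{in }\Om.
\end{array}\right.
\end{equation}
The periodic tensor $\bA_\ep$ equals $\bA_1$ in the hard part $Y_1$ of the period cell, and $\ep^2\bA_2$ in the soft part $Y_2$. The magnetic field has a periodic profile $b$ and an intensity $\la_\ep\to\infty$.

Each of the two singular features of \eqref{pb} is known to modify the inertia of the body. Soft inclusions resonate, which gives a frequency-dependent mass and band gaps; see Zhikov \cite{Zhi}, \'Avila {\em et al.} \cite{AGMR}, and Kamotski, Smyshlyaev \cite{KaSm} for general symmetric systems. A large oscillating skew-symmetric term adds mass. This goes back to Tartar \cite{Tar} for the Stokes equation, and was proved in elastodynamics by Briane, Casado-D\'iaz \cite{BC1}.

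The closest work, and to our knowledge the only one combining the two features, is that of Briane, Casado-D\'iaz \cite{BC}. They take smooth isolated inclusions and assume that
\begin{equation}\label{BChyp}
\la_\ep=\frac1\ep,\qquad\int_{Y_1}b\,dy=0,\qquad b\neq0\ \text{ a.e. in }Y_2,\qquad\frac{b\otimes b}{|b|^2}\in H^1(Y_2)^{3\times3}.
\end{equation}
Their main result \cite[Theorem~2.2]{BC} describes the weak limit of $u_\ep$. The hard phase is at rest if $b$ takes two directions on the interface. Otherwise it moves along the direction of $b$ and obeys an equation with memory. When $b$ has a constant direction and $\bA_2$ is constant, they rewrite this equation as a viscoelasticity equation whose kernel is a distribution. Conditions \eqref{BChyp} exclude, for instance, a uniform field.

We remove the four conditions \eqref{BChyp}, and we allow the soft phase to be connected. The hard phase moves in a subspace $E$ of $\RR^3$ of dimension $0$, $1$ or $3$ (Proposition~\ref{pro.E}). Its motion depends on $\kappa:=\lim\ep\la_\ep$.
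\begin{itemize}
\item If $\kappa<\infty$, then for every bounded $b$ the displacement two-scale converges strongly, locally uniformly in time. The limit is given by an explicit well-posed system with memory. It conserves energy, and the defect of convergence in the energy norm is an explicit function of the initial data (Theorem~\ref{thm.1}).
\item If $\kappa=\infty$, the same convergence holds along subsequences, and the effective stiffness may itself have memory (Theorem~\ref{thm.2}). If the field is continuous and nonzero on the soft side of a regular interface, we compute this stiffness for all intensities (Theorem~\ref{thm.3}). It changes form when $\la_\ep$ is of order $\ep^{-4/3}$, $\ep^{-2}$ and $\ep^{-4}$. For a field which is merely bounded, the limit may depend on the subsequence (Example~\ref{exa.frac}).
\end{itemize}
In all cases the limit equation has a viscoelastic form with an explicit continuous kernel (Proposition~\ref{pro.L}). For $\kappa<\infty$, and so in \cite{BC}, this memory dissipates nothing. For $\la_\ep=\ep^{-4/3}$ we obtain a fractional law with a positive loss modulus, although \eqref{pb} is conservative. This differs from the memory effects of \cite{San,JKD,Wau,CaHo}, where a viscous or fractional term is already present in the microscopic model.

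The proofs use the Laplace transform in time. Summing a localized solution over all cells, that is, taking its Floquet transform at zero quasimomentum, gives an exact identity on one cell in which the Lorentz force keeps its form. All the regimes are read off this identity. Strong convergence follows by duality, as in \cite{Zhi,KaSm}. The sizes $\ep^{-4/3}$ and $\ep^{-4}$ come from a layer of relative width $\la_\ep^{-1/2}$ along the interface, an elastic analogue of the Ekman layer of rotating fluids \cite{CDGG}. We do not address convergence rates.

\subsection*{Notation}
\begin{itemize}
\item $Y$ is the torus $\RR^3/\ZZ^3$, identified with the unit cube. The index $\sharp$ marks spaces of periodic functions.
\item $\RR^{3\times3}_s$ is the space of symmetric matrices, $\xi\odot\eta:=\frac12(\xi\otimes\eta+\eta\otimes\xi)$, and $\e(u)$ is the symmetric part of $\nabla u$. The exponent $t$ denotes transposition.
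\item $\hat g(p):=\int_0^\infty e^{-pt}g(t)\,dt$ for $p>0$, and $(K*g)(t):=\int_0^tK(t-s)\,g(s)\,ds$.
\item Functions on $\Om$ are extended by zero to $\RR^3$. Constants $C$ do not depend on $\ep$.
\end{itemize}
We use the two-scale convergence of Nguetseng and Allaire in its unfolded form.
\begin{Def}[\cite{Ngu,All,CDG}]
Let $\Te v(x,y):=v(\ep\lfloor x/\ep\rfloor+\ep y)$, which defines an isometry from $L^2(\RR^3)$ into $L^2(\RR^3\times Y)$. A sequence $v_\ep$ two-scale converges, resp. strongly two-scale converges, to $v$ if $\Te v_\ep$ converges weakly, resp. strongly, to $v$.
\end{Def}
We have $\Te v\to v$ for every fixed $v\in L^2(\RR^3)$. Every element of $L^2(\Om\times Y)$ is the strong two-scale limit of a sequence of $L^2(\Om)$.

\section{Statement of the results}
\subsection{Position of the problem}
The torus is the disjoint union of two nonempty Lipschitz open sets $Y_1$, $Y_2$ and of their common boundary $\Sigma$. We assume that the periodic subset of $\RR^3$ defined by $Y_1$ is connected. Let $\chi_i$ be the characteristic function of $Y_i$. Let $\bA=\chi_1\bA_1+\chi_2\bA_2$ be a bounded measurable, symmetric and uniformly elliptic tensor on $\RR^{3\times3}_s$. We set
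\[
\omega_\ep:=\chi_1+\ep\chi_2,\qquad\bA_\ep:=\omega_\ep^2\bA,\qquad\fa_i(v,w):=\int_{Y_i}\bA_i\e(v):\e(w)\,dy.
\]
Periodic coefficients multiplying a function of $x$ are evaluated at $x/\ep$. The magnetic field satisfies
\[
b\in L^\infty_\sharp(Y)^3,\qquad\la_\ep\to\infty,\qquad\kappa_\ep:=\ep\la_\ep\to\kappa\in[0,\infty],
\]
and we put $\bar b:=\int_{Y_1}b\,dy$.

The set $\Om$ is bounded, open and Lipschitz. Its regularity, which is not mentioned in \cite{BC}, serves only to pass the Dirichlet condition to the limit: a function of $H^1(\RR^3)$ vanishing a.e. outside $\Om$ belongs to $H^1_0(\Om)$. The data are $u^0\in H^1_0(\Om)^3$, $v^0\in L^2(\Om)^3$ and $f\in L^1(0,\infty;L^2(\Om))^3$. A problem on $(0,T)$ is covered by extending $f$ by zero. We write
\[
F(t):=v^0+\int_0^tf(s)\,ds.
\]
Problem \eqref{pb} has a unique finite energy solution. For a pair made of a vector field and a symmetric matrix field, let $\|(v,M)\|^2:=\int_{\RR^3\times Y}(|v|^2+\bA M:M)\,dxdy$. The Lorentz force does no work, so $G_\ep:=\Te\big(\partial_tu_\ep,\omega_\ep\e(u_\ep)\big)$ satisfies
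\begin{equation}\label{energy}
\|G_\ep(t)\|^2=\|G_\ep(0)\|^2+2\int_0^t\!\!\int_\Om f\cdot\partial_tu_\ep\,dxds,\qquad\text{and}\qquad\sup_{t\geq0}\|G_\ep(t)\|\leq C.
\end{equation}

\paragraph{Admissible motions.}
Let $V$ be the space of the $z\in H^1_\sharp(Y)^3$ which are constant in $Y_1$, and denote this constant by $z_1$. Define
\[
E_1:=\begin{cases}\{\eta\in\RR^3:\bar b\times\eta=0\}&\text{if }\kappa<\infty\\ \{\eta\in\RR^3:b\times\eta=0\text{ a.e. in }Y_1\}&\text{if }\kappa=\infty,\end{cases}
\]
\[
E_2:=\{z_1:\ z\in V,\ b\times z=0\text{ a.e. in }Y_2\},\qquad E:=E_1\cap E_2,
\]
\[
Z:=\{z\in V:\ b\times z=0\text{ a.e. in }Y_2,\ z_1\in E_1\},\qquad Z_0:=\{z\in Z:z_1=0\}.
\]
Let $\Pi$ be the orthogonal projection of $\RR^3$ onto $E$.

\paragraph{Cell problems in the soft phase.}
For $\eta\in\RR^3$, let $H\eta$ be the unique element of $Z$ such that
\begin{equation}\label{H}
H\eta=\Pi\eta\ \text{ in }Y_1,\qquad\fa_2(H\eta,z)=0\quad\forall\,z\in Z_0.
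\end{equation}
Thus $H$ is a matrix-valued function on $Y$. Let $(h_j)$ be a complete $L^2$-orthonormal system of eigenfunctions of $\fa_2$ in $Z_0$, with eigenvalues $\mu_j^2>0$. It is empty if $Z_0=\{0\}$. We set
\[
\bar H:=\int_YH\,dy,\quad M^0:=\int_YH^tH\,dy,\quad C^*\eta\cdot\eta':=\fa_2(H\eta,H\eta'),
\]
\[
\bar h_j:=\int_Yh_j\,dy,\qquad k_j:=\int_YH^th_j\,dy,
\]
\[
K(t):=\sum_j\cos(\mu_jt)\,k_j\otimes k_j,\qquad K^0(t):=\sum_j\cos(\mu_jt)\,k_j\otimes\bar h_j.
\]
By Bessel's inequality the kernels $K$ and $K^0$ are bounded and continuous.

\paragraph{Cell problems in the hard phase.}
Let $\cW$ be the space of the functions of $H^1_\sharp(Y_1)^3$ with zero mean. For $M\in\RR^{3\times3}_s$ and $\eta\in\RR^3$, define $w_M,\vartheta_\eta\in\cW$ by
\begin{equation}\label{cell}
\int_{Y_1}\bA_1\big(M+\e(w_M)\big):\e(\Psi)\,dy=0,\qquad\fa_1(\vartheta_\eta,\Psi)+\int_{Y_1}(b\times\eta)\cdot\Psi\,dy=0,\qquad\forall\,\Psi\in\cW.
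\end{equation}
These are the correctors of \cite{BC}. We set
\[
\bA^*M:=\int_{Y_1}\bA_1\big(M+\e(w_M)\big)dy,\qquad D\eta:=\int_{Y_1}\bA_1\e(\vartheta_\eta)\,dy,\qquad m^*\eta\cdot\eta':=\fa_1(\vartheta_\eta,\vartheta_{\eta'}).
\]
The tensor $\bA^*$ is positive definite, and $m^*\geq0$. Taking the correctors as test functions in \eqref{cell} gives
\begin{equation}\label{recip}
\int_{Y_1}b\times w_M\,dy=-D^tM,\qquad\int_{Y_1}b\times\vartheta_\eta\,dy=m^*\eta.
\end{equation}

\paragraph{The limit problem.}
To a function $\al(t,x)$ with values in $E$ we associate the displacement $u_1:=u^0+\al$ of the hard phase, the two-scale displacement
\begin{equation}\label{u}
u(t,x,y):=u^0(x)+H(y)\al(t,x)+\sum_jh_j(y)\int_0^t\cos\big(\mu_j(t-s)\big)\big(\bar h_j\cdot F-k_j\cdot\partial_s\al\big)(s,x)\,ds,
\end{equation}
and the weighted mean displacement
\begin{equation}\label{ut}
\tilde u:=\int_YH^t(u-u^0)\,dy=M^0\al-K*\partial_t\al+K^0*F.
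\end{equation}
In every regime the homogenized problem reads
\begin{equation}\label{hom}
\left\{\begin{array}{l}
\partial_t\big(\partial_t\tilde u+\Pi P\big)+C^*\al-\Pi\Div\sigma=\bar H^tf\quad\text{in }(0,\infty)\times\Om\\[1mm]
\al(0)=0,\qquad\big(\partial_t\tilde u+\Pi P\big)(0)=\bar H^tv^0\\[1mm]
\al\in L^\infty(0,\infty;H^1_0(\Om;E)),\qquad\partial_t\al\in L^\infty(0,\infty;L^2(\Om;E)),
\end{array}\right.
\end{equation}
with a stress $\sigma$ and a momentum $P$ to be specified. The equation and the second initial condition together mean that $\partial_t\tilde u+\Pi P+\int_0^t(C^*\al-\Pi\Div\sigma)\,ds=\bar H^tF$ in the sense of distributions.

\subsection{Fields of intensity at most $1/\ep$}
We first describe $E$. The following result holds for every $\kappa\in[0,\infty]$.

\begin{Pro}\label{pro.E}
The spaces $E_2$ and $E$ have dimension $0$, $1$ or $3$. We have $E_2=\RR^3$ if and only if some $\theta\in H^1_\sharp(Y)$ satisfies $\theta=1$ in $Y_1$ and $\theta b=0$ in $Y_2$. If $b\neq0$ a.e. in $Y_2$ and $Q:=b\otimes b/|b|^2\in H^1(Y_2)^{3\times3}$, then $E_2=\{\eta:Q\eta=\eta\text{ a.e. on }\Sigma\}$.
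\end{Pro}

\begin{Thm}\label{thm.1}
Let $b\in L^\infty_\sharp(Y)^3$ be arbitrary, and let $\kappa<\infty$.
\begin{itemize}
\item[$(i)$] Problem \eqref{hom} with the constitutive law
\begin{equation}\label{law1}
\sigma=\bA^*\e(u_1)+\kappa\,D\,\partial_tu_1,\qquad P=\kappa^2m^*\partial_tu_1-\kappa\,D^t\e(u_1)
\end{equation}
has a unique solution $\al$. Uniqueness also holds on every interval $(0,T)$.
\item[$(ii)$] With $u$ given by \eqref{u}, we have for every $T>0$,
\begin{equation}\label{strong}
\Te u_\ep\to u\quad\text{strongly in }C^0([0,T];L^2(\RR^3\times Y))^3.
\end{equation}
In particular, $\chi_1(x/\ep)\,(u_\ep-u_1)\to0$ in $C^0([0,T];L^2(\Om))^3$.
\item[$(iii)$] Set $u_3:=w_{\e(u_1)}+\kappa\,\vartheta_{\partial_t\al}$ and $G:=\big(\partial_tu,\ \chi_1(\e_x(u_1)+\e_y(u_3))+\chi_2\e_y(u)\big)$. Then $G$ is continuous in time with values in $L^2$, and
\begin{equation}\label{energy0}
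\|G(t)\|^2=\|G(0)\|^2+2\int_0^t\!\!\int_{\Om\times Y}f\cdot\partial_tu\,dxdyds.
\end{equation}
The initial velocity is $\partial_tu(0)=\chi_1\al^1+\sum_j(\bar h_j\cdot v^0)\,h_j$, where $\al^1(x)\in E$ solves
\begin{equation}\label{vel}
|Y_1|\,\al^1+\kappa^2\,\Pi m^*\al^1=\Pi\big(|Y_1|\,v^0+\kappa\,D^t\e(u^0)\big).
\end{equation}
Finally, with $G^0:=(v^0,\chi_1\e(u^0))$, we have for every $T>0$,
\begin{equation}\label{defect}
\lim_{\ep\to0}\frac1T\int_0^T\|G_\ep(t)-G(t)\|^2\,dt=\|G^0-G(0)\|^2.
\end{equation}
\end{itemize}
\end{Thm}

So the velocity and the scaled strain converge strongly if and only if $G(0)=G^0$. This is the case for every force $f$ when $u^0=v^0=0$. Conditions of this kind on the data appear in \cite{BFM} for the wave equation and in \cite{BC1}, which also contains an analogue of \eqref{vel}. The law \eqref{law1} couples stress with velocity and momentum with strain, as in \cite{MiWi}.

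\begin{Rem}
Under \eqref{BChyp} we have $E_1=\RR^3$, and Proposition~\ref{pro.E} gives the alternative $E=\{0\}$ or $E=\RR\xi$ of \cite[Theorem~2.2]{BC}. In the second case our formulas differ from those of the arXiv version of \cite{BC}, which use $Q\xi$ in place of $H\xi$. The equation of the soft phase is written there without the term $(\al\cdot\xi)\,\fa_2(Q\xi,z)$, $z\in Z_0$. This term vanishes when $Q\xi=H\xi$, for example for a field of constant direction, but it has to be kept in general. Definition \eqref{H} accounts for it.
\end{Rem}

\begin{Exa}
The following fields do not satisfy \eqref{BChyp}. Let $d(y):={\rm dist}(y,\Sigma)$.
\begin{itemize}
\item For a uniform field $b=\xi$ with $|\xi|=1$, we have $E=\RR\xi$, $H\xi=\xi$, $C^*=0$ and $\vartheta_\xi=0$.
\item If $\kappa<\infty$, $\bar b=0$ and $b$ vanishes near $\Sigma$, then $E=\RR^3$. If $b$ takes two directions in $Y_2$, then $H\eta$ is not constant for $\eta\neq0$, so $C^*$ is positive definite. The field blocks no direction and acts as a restoring force.
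\item Let $b=e_1+\chi_2\,d^{\,s}e_2$, with $s>0$ and $e_1,e_2$ orthonormal. This field is continuous, has no zero, and equals $e_1$ on $\Sigma$. If $s>1/2$, then $b\in Z$ and $E=\RR e_1$. If $s\leq1/2$, then $E=\{0\}$. Indeed, any $z\in Z$ with $z_1=e_1$ would satisfy $|z-e_1|\geq|e_1\times b|/|b|\geq d^{\,s}/C$ in $Y_2$, whereas $(z-e_1)/d\in L^2(Y_2)^3$ by Hardy's inequality. Hence the direction of $b$ on the interface does not by itself decide whether the hard phase moves.
\end{itemize}
\end{Exa}

The next result, valid for every $\kappa\in[0,\infty]$, expresses $\al$ in terms of $\tilde u$. Let $(\phi_k)$ be a complete $L^2(Y)$-orthonormal system of eigenfunctions in $Z$ of the form $\fa_2(z-Hz_1,z'-Hz_1')$, with eigenvalues $\nu_k^2\geq0$. Let $l_k\in E$ be the value of $\phi_k$ in $Y_1$.

\begin{Pro}\label{pro.L}
The kernel $L(t):=\sum_k\cos(\nu_kt)\,l_k\otimes l_k$ is bounded and continuous, and $L(0)=\Pi/|Y_1|$. Every solution of \eqref{hom} satisfies
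\begin{equation}\label{visco}
\al=L*\partial_t\big(\tilde u-K^0*F\big).
\end{equation}
\end{Pro}

Substituting \eqref{visco} in \eqref{hom} gives a closed equation of viscoelastic type for $\tilde u$. Suppose that $b$ is parallel to a unit vector $\xi$ and is nonzero a.e. in $Y_2$. Then $\tilde u=\Pi(\bar u-u^0)$, where $\bar u$ is the weak limit of $u_\ep$. We thus recover the equation of \cite[Example~2.7]{BC}, with an explicit kernel and without the assumptions made there on $\bA_2$ and $\Sigma$.

\subsection{Stronger fields}
Let $\kappa=\infty$. For $p>0$ and $M\in\RR^{3\times3}_s$, the Lax--Milgram lemma gives a unique $\Xi_\ep\in H^1_\sharp(Y)^3$ such that for all $\Psi\in H^1_\sharp(Y)^3$,
\begin{equation}\label{Xi}
\int_Y\big(\Xi_\ep+p\la_\ep\,b\times\Xi_\ep\big)\cdot\Psi\,dy+\frac1\ep\int_{Y_1}\bA_1\Big(M+\frac1\ep\e(\Xi_\ep)\Big):\e(\Psi)\,dy+\fa_2(\Xi_\ep,\Psi)=0.
\end{equation}
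We set $\bB_\ep(p)M:=\int_{Y_1}\bA_1\big(M+\ep^{-1}\e(\Xi_\ep)\big)\,dy$.

\begin{Thm}\label{thm.2}
Let $b\in L^\infty_\sharp(Y)^3$ be arbitrary, and let $\kappa=\infty$. Every sequence $\ep\to0$ has a subsequence along which $\bB_\ep(p)$ converges for all $p>0$. The limit satisfies $|\bB(p)|\leq C$ and $\bB(p)M:M\geq\bA^*M:M$.

Along such a subsequence, \eqref{strong} holds for all data $u^0,v^0,f$. The limit $u$ is given by \eqref{u}, where $\al$ is the unique solution of \eqref{hom} with $\sigma\in L^\infty(0,\infty;L^2(\Om;\RR^{3\times3}_s))$ and
\begin{equation}\label{law2}
P=0,\qquad\hat\sigma(p)=\bB(p)\,\e\big(\hat u_1(p)\big)\quad\forall\,p>0.
\end{equation}
No extraction is needed for \eqref{strong} if $E=\{0\}$, where $\al=0$, or if $E=\RR^3$, where $\bB(p)=\bA^*$.
\end{Thm}

There remains the case $E=\RR\xi$, $|\xi|=1$, in which $b$ is parallel to $\xi$ in $Y_1$. We compute $\bB$ under the condition
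\begin{equation}\label{R}
\begin{array}{c}
\Sigma\text{ is of class }C^2,\quad\bA_2\text{ and }b_{|Y_2}\text{ extend continuously to }\overline{Y_2},\\[1mm]
\text{and the trace of }b_{|Y_2}\text{ is nonzero a.e. on }\Sigma.
\end{array}
\end{equation}
Since $|b\times\xi|\leq C|H\xi-\xi|$, Hardy's inequality shows that this trace has the form $\gamma\,\xi$, with $\gamma\in C^0(\Sigma)$. Let $n$ be the unit normal to $\Sigma$ pointing into $Y_2$, and let $\Gamma\eta:=\bA_2(\eta\odot n)\,n$ be the acoustic tensor. Write $\eta_\perp:=\eta-\Pi\eta$. Let $\Gamma_\perp$ be the inverse of the positive definite map $\eta\mapsto(\Gamma^{-1}\eta)_\perp$ of the plane $\xi^\perp$, and let $\varrho:=\sqrt{\det\Gamma_\perp}$. We define
\begin{equation}\label{N}
\cN\eta:=\sqrt{\frac{|\gamma|}{2\varrho}}\,\Big(\Gamma_\perp\eta_\perp+\varrho\,\sgn(\gamma)\,\xi\times\eta\Big)\ \text{ on }\Sigma,\qquad N:=\int_\Sigma\cN\,dS.
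\end{equation}
The symmetric part of $N$ is positive definite on $\xi^\perp$.

\begin{Thm}\label{thm.3}
Assume that $\kappa=\infty$, that $E=\RR\xi$, that \eqref{R} holds, and that the limits
\[
\tau_k:=\lim_{\ep\to0}\ep^2\la_\ep^{k/2}\in[0,\infty],\qquad k=1,2,3,
\]
exist. Then the whole sequence $\bB_\ep(p)$ converges, and its limit is as follows.
\begin{itemize}
\item[$(a)$] If $\tau_2=0$, and either $\bar b\neq0$ or $b\equiv0$ in $Y_1$, then $\bB(p)=\bA^*$.
\item[$(b)$] If $\tau_2=0$, $\bar b=0$ and $b\not\equiv0$ in $Y_1$, then, with inverses taken in $\xi^\perp$,
\begin{equation}\label{frac}
\bB(p)=\begin{cases}\bA^*&\text{if }\tau_3=0\\ \bA^*+D\big(m^*+\tau_3^{-1}p^{-3/2}N\big)^{-1}D^t&\text{if }0<\tau_3<\infty\\ \bA^*+D\,(m^*)^{-1}D^t&\text{if }\tau_3=\infty.\end{cases}
\end{equation}
\item[$(c)$] If $\tau_2>0$, then $\bB(p)M=\int_{Y_1}\bA_1(M+\e(\Theta))\,dy$, where $\Theta\in\cK$ solves
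\begin{equation}\label{Theta}
\int_{Y_1}\bA_1\big(M+\e(\Theta)\big):\e(\Psi)\,dy+\mathfrak b(\Theta,\Psi)=0\qquad\forall\,\Psi\in\cK.
\end{equation}
This problem determines $\e(\Theta)$. The space $\cK\subset H^1_\sharp(Y_1)^3$ and the form $\mathfrak b$ are given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{regime}&\text{constraints defining }\cK&\mathfrak b(\Theta,\Psi)\\ \hline
\tau_2<\infty&\text{none}&\tau_2\,p\int_{Y_1}(b\times\Theta)\cdot\Psi\,dy\\
\tau_2=\infty,\ \tau_1<\infty&b\times\Psi=0\text{ in }Y_1&\tau_1\sqrt p\int_\Sigma\cN\Theta\cdot\Psi\,dS\\
\tau_1=\infty&b\times\Psi=0\text{ in }Y_1,\ \Psi_\perp=0\text{ on }\Sigma&0
\end{array}
\]
\end{itemize}
Condition \eqref{R} is not needed in case $(a)$, in case $(b)$ with $\tau_3=\infty$, or in case $(c)$ with $\tau_2<\infty$.
\end{Thm}

For $\la_\ep=\ep^{-s}$, the numbers $\kappa,\tau_3,\tau_2,\tau_1$ are finite and positive for $s=1,\frac43,2,4$ respectively. Under \eqref{R}, Theorems~\ref{thm.1}, \ref{thm.2} and \ref{thm.3} therefore give the limit of $u_\ep$ for every $s>0$.

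\begin{Exa}\label{exa.frac}
Let $\la_\ep=\ep^{-4/3}$, let $Y_2$ be a ball, and let $\bA_1$, $\bA_2$ be constant. Fix a unit vector $\xi$, a vector $k\neq0$, and $M:=\xi\odot k$.

We first choose $b$ in $Y_1$ so that $D^tM\neq0$. The function $w_M$ is smooth in $\overline{Y_1}$. Suppose that $w_M=\psi\,\xi$, and let $\phi:=k\cdot y+\psi$. Then $\phi$ solves the scalar elliptic equation ${\rm div}\big(\bA_1(\xi\odot\nabla\phi)\xi\big)=0$, and $\bA_1(\xi\odot\nabla\phi)\,n=0$ on $\Sigma$. Near the point where $n=\xi$ the map $q\mapsto\bA_1(\xi\odot q)\,n$ is invertible, so $\nabla\phi=0$ on an open part of $\Sigma$. By Holmgren's theorem and analyticity, $\phi$ is constant in the connected hard phase, which contradicts $k\neq0$. Hence $\gamma_1:=(\xi\times\eta)\cdot w_M\not\equiv0$ for some $\eta$. Take $b:=\gamma_1\xi$ in $Y_1$. Then $\bar b=0$, and \eqref{recip} gives $D^tM\cdot\eta=\int_{Y_1}\gamma_1^2\,dy>0$.

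{\em Dissipation.} Take $b:=\xi$ in $Y_2$. Case $(b)$ applies with $\tau_3=1$. In the time variable, \eqref{law2} becomes the fractional law
\[
\sigma=\bA^*\e(u_1)+D\upsilon,\qquad m^*\upsilon(t)+\frac2{\sqrt\pi}\int_0^t\sqrt{t-s}\;N\upsilon(s)\,ds=D^t\e(u_1)(t),\qquad\upsilon\in\xi^\perp.
\]
Let $\upsilon_0:=(m^*)^{-1}D^tM\neq0$. Continuing \eqref{frac} analytically to $p=i\omega$, we find the loss modulus
\[
{\rm Im}\,\big(\bB(i\omega)M:M\big)\sim\frac{N\upsilon_0\cdot\upsilon_0}{\sqrt2\;\omega^{3/2}}>0\qquad\text{as }\omega\to+\infty.
\]

{\em Nonconvergence.} Take instead $b:=(2+\sin\ln|\ln d|)\,\xi$ in $Y_2$. Given $c\in[1,3]$, choose $\ep\to0$ so that $h:=\la_\ep^{-1/2}$ satisfies $2+\sin\ln|\ln h|=c$. Then $b(y+hr\,n(y))\to c\,\xi$ for $y\in\Sigma$ and $r>0$. This limit is the only use of the continuity of $b$ in the proof of Theorem~\ref{thm.3}. So \eqref{frac} holds with $N=\sqrt c\,N_1$, where $N_1$ corresponds to $\gamma=1$. Now $(\bB(p)-\bA^*)M:M$ is a positive rational function of $\sqrt c$ which vanishes at infinity, so it is not constant for $c\in[1,3]$. For $u^0=0$ and $f=0$, the Laplace transform of \eqref{hom} is
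\[
p^2\rho\,\hat\al-\Pi\Div\big(\bB(p)\e(\hat\al)\big)=\rho\,v^0,\qquad\rho:=M^0-p\hat K(p),
\]
where $\rho$ does not depend on $c$ and is positive on $E$ by \eqref{rho} below. Two values of $c$ give elliptic operators with different principal symbols, hence different solutions for some $v^0$. Thus the extraction in Theorem~\ref{thm.2} is necessary, and \eqref{R} cannot simply be dropped from Theorem~\ref{thm.3}.
\end{Exa}

\section{Proof of the results}
We use Korn's inequality in $Y$ and in $\RR^3$, and also in the form
\begin{equation}\label{korn}
|M|+\|\Psi\|_{H^1(Y_1)}\leq C\,\|M+\e(\Psi)\|_{L^2(Y_1)}\qquad\forall\,M\in\RR^{3\times3}_s,\ \forall\,\Psi\in\cW.
\end{equation}
Estimate \eqref{korn} follows from Korn's second inequality by compactness. Indeed, if $M+\e(\Psi)=0$, then $My+\Psi$ is a rigid motion on the connected periodic hard phase, and periodicity forces $M=0$ and $\Psi=0$.

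The products of $H\eta$ with functions of $C^\infty_c(Y_2)$ belong to $Z_0$. Hence, for $\eta\in E$ and with closures taken in $L^2(Y)^3$,
\begin{equation}\label{clos}
\chi_2H\eta\in\overline{Z_0},\qquad\chi_1\eta\in\overline Z.
\end{equation}
Parseval's identity then gives
\begin{equation}\label{rho}
M^0=|Y_1|\,\Pi+\sum_jk_j\otimes k_j,\qquad\rho(p):=M^0-p\hat K(p)\geq|Y_1|\,\Pi.
\end{equation}

\subsection{A stationary problem}
Let $\cZ:=\{v\in L^2(\Om;Z):v_1\in H^1_0(\Om)^3\}$. Any $v\in\cZ$ is the sum of $Hv_1$ and of an element of $L^2(\Om;Z_0)$. So the products $\ph(x)z(y)$, with $\ph\in C_c^\infty(\Om)$ and $z\in Z$, span a dense subspace of $\cZ$.

We begin with problem \eqref{Xi}.

\begin{Lem}\label{lem.B}
Let $\kappa=\infty$. Then $|\bB_\ep(p)|+p\,|\partial_p\bB_\ep(p)|\leq C$ and $\bB_\ep(p)M:M\geq\bA^*M:M$. Moreover, $\|\e(\Xi_\ep)\|_{L^2(Y_1)}\leq C\ep|M|$ and $\Xi_\ep\wto0$ in $H^1_\sharp(Y)^3$. If $E=\RR^3$, then $\bB_\ep(p)\to\bA^*$.
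\end{Lem}

\begin{proof}
Let $|\Psi|_\ep^2:=\|\Psi\|^2_{L^2(Y)}+\ep^{-2}\fa_1(\Psi,\Psi)+\fa_2(\Psi,\Psi)$ and $M_\ep:=M+\ep^{-1}\e(\Xi_\ep)$. The choice $\Psi=\Xi_\ep$ in \eqref{Xi} yields
\[
\bB_\ep(p)M:M=\int_{Y_1}\bA_1M_\ep:M_\ep\,dy+\|\Xi_\ep\|^2_{L^2(Y)}+\fa_2(\Xi_\ep,\Xi_\ep).
\]
The right-hand side is at least $\bA^*M:M$, and the left-hand side is at most $C|M|\,\|M_\ep\|_{L^2(Y_1)}$. Hence $|\Xi_\ep|_\ep\leq C|M|$ and $|\bB_\ep(p)|\leq C$. The derivative $\partial_p\Xi_\ep$ solves \eqref{Xi} with $M=0$ and with the right-hand side $-\la_\ep\int_Y(b\times\Xi_\ep)\cdot\Psi\,dy$. By \eqref{Xi} this is bounded by $Cp^{-1}|M|\,|\Psi|_\ep$. So $|\partial_p\Xi_\ep|_\ep\leq C|M|/p$, which bounds $\partial_p\bB_\ep$.

Any weak cluster point $\Xi$ of $\Xi_\ep$ lies in $V$. Dividing \eqref{Xi} by $\la_\ep$ gives $b\times\Xi=0$ in $Y$. For $\Psi=\Xi$ the magnetic term of \eqref{Xi} therefore vanishes. In the limit we get $\|\Xi\|_{L^2(Y)}^2+\fa_2(\Xi,\Xi)=0$, so $\Xi=0$.

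The magnetic term also vanishes for $\Psi=\ep\psi H\eta$, whence
\begin{equation}\label{free}
\int_{Y_1}\bA_1M_\ep:\e(\psi\eta)\,dy\to0\qquad\forall\,\psi\in C^\infty_\sharp(Y),\ \forall\,\eta\in E.
\end{equation}
If $E=\RR^3$, this shows that $M_\ep\wto M+\e(w_M)$ in $L^2(Y_1)$.
\end{proof}

The next lemma contains the passage to the limit in the space variable.

\begin{Lem}\label{lem.stat}
Fix $p>0$. If $\kappa=\infty$, assume that $\bB_\ep(p)\to\bB(p)$. Let $g_\ep\in L^2(\Om)^3$ two-scale converge to a function $g=g(x)$, and let $v_\ep\in H^1_0(\Om)^3$ solve
\begin{equation}\label{stat}
p^2v_\ep-\Div\big(\bA_\ep\e(v_\ep+u^0/p)\big)+p\la_\ep\,b\times v_\ep=g_\ep\quad\text{in }\Om.
\end{equation}
Then $v_\ep$ strongly two-scale converges to some $v\in\cZ$, and $\omega_\ep\e(v_\ep)$ two-scale converges to
\begin{equation}\label{struct}
\chi_1\big(\e_x(v_1)+\e_y(v_3)\big)+\chi_2\,\e_y(v),\qquad\text{with }v_3\in L^2(\Om;\cW).
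\end{equation}
Set $\mathcal M:=\e(v_1+u^0/p)$ and $\hat\sigma:=\int_{Y_1}\bA_1(\mathcal M+\e_y(v_3))\,dy$. If $\kappa<\infty$, then $v_3=w_{\mathcal M}+p\kappa\,\vartheta_{v_1}$. The function $v$ is the unique element of $\cZ$ such that
\begin{equation}\label{lim}
\int_Y(p^2v-g)\cdot z\,dy+\fa_2(v,z)+\big(p\hat P-\Div\hat\sigma\big)\cdot z_1=0\quad\text{in }\mathscr D'(\Om),\quad\forall\,z\in Z,
\end{equation}
\begin{equation}\label{laws}
(\hat\sigma,\hat P)=\begin{cases}\big(\bA^*\mathcal M+p\kappa Dv_1,\ p\kappa^2m^*v_1-\kappa D^t\mathcal M\big)&\text{if }\kappa<\infty\\ \big(\bB(p)\mathcal M,\ 0\big)&\text{if }\kappa=\infty.\end{cases}
\end{equation}
\end{Lem}

\begin{proof}
{\em First step: compactness.} Testing \eqref{stat} with $v_\ep$ shows that $v_\ep$ and $\omega_\ep\e(v_\ep)$ are bounded in $L^2$. Along a subsequence they two-scale converge to functions $v$ and $\mathcal G$, which vanish for $x\notin\Om$. For $\psi$ supported in a fixed bounded set, define
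\[
\Pe\psi(y):=\ep^3\sum_{k\in\ZZ^3}\psi(\ep k+\ep y)=\int_{\RR^3}\Te\psi(x,y)\,dx.
\]
This function is periodic, $\|\Pe\psi\|_{L^2(Y)}\leq C\|\psi\|_{L^2(\RR^3)}$, and
\[
\int_{\RR^3}\psi(x)\cdot\Psi(x/\ep)\,dx=\int_Y\Pe\psi\cdot\Psi\,dy,\qquad\e(\Pe\psi)=\ep\,\Pe\e(\psi).
\]
For $\ph\in C^\infty_c(\RR^3)$, let $W_\ep:=\Pe(\ph v_\ep)$. Then
\begin{equation}\label{eW}
\ep^{-1}\omega_\ep\,\e(W_\ep)=\Pe\big(\ph\,\omega_\ep\e(v_\ep)\big)+\omega_\ep\Pe(v_\ep\odot\nabla\ph)
\end{equation}
converges weakly in $L^2(Y)$ to $\int(\ph\,\mathcal G+\chi_1v\odot\nabla\ph)\,dx$. By Korn's inequalities,
\begin{equation}\label{WU}
W_\ep\wto W:=\int\ph\,v\,dx\ \text{ in }H^1_\sharp(Y)^3,\qquad W_\ep=c_\ep+\ep U_\ep\ \text{ in }Y_1,\qquad U_\ep\wto U\ \text{ in }\cW,
\end{equation}
where $c_\ep\in\RR^3$. In particular $W\in V$, and $\e(W)=\int\ph\,\mathcal G\,dx$ in $Y_2$. Since $\ph$ is arbitrary, $v\in L^2(\Om;V)$ and $\mathcal G=\e_y(v)$ in $\Om\times Y_2$.

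In $Y_1$ we have $\int\ph\,\mathcal G\,dx=-\int v_1\odot\nabla\ph\,dx+\e(U)$. By \eqref{korn} the sum $\RR^{3\times3}_s\oplus\e(\cW)$ is direct and closed in $L^2(Y_1)$. Hence $\mathcal G=\mathcal G_1(x)+\e_y(v_3)$ in $\RR^3\times Y_1$, with $\mathcal G_1\in L^2$ and $v_3\in L^2(\Om;\cW)$. Identifying the two components gives $\mathcal G_1=\e(v_1)$ in $\mathscr D'(\RR^3)$ and $U=\int\ph\,v_3\,dx$. So $v_1\in H^1(\RR^3)^3$, hence $v_1\in H^1_0(\Om)^3$, and \eqref{struct} holds.

\medskip\noindent
{\em Second step: an identity on the cell.} From now on $\ph\in C_c^\infty(\Om)$. Let $s_\ep:=\omega_\ep\bA\e(v_\ep+u^0/p)$. Testing \eqref{stat} with $\ph(x)\Psi(x/\ep)$ gives, for all $\Psi\in H^1_\sharp(Y)^3$,
\begin{equation}\label{star}
p\la_\ep\int_Y(b\times W_\ep)\cdot\Psi\,dy+\frac1\ep\int_{Y_1}S_\ep:\e(\Psi)\,dy+\int_{Y_2}S_\ep:\e(\Psi)\,dy=\int_YR_\ep\cdot\Psi\,dy,
\end{equation}
where $S_\ep:=\Pe(\ph s_\ep)$ and $R_\ep:=\Pe\big(\ph(g_\ep-p^2v_\ep)-\omega_\ep s_\ep\nabla\ph\big)$. The sequence $R_\ep$ converges weakly in $L^2(Y)^3$ to some $R$, and
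\begin{equation}\label{Rz}
\int_YR\cdot z\,dy=\int_{\Om\times Y}\ph\,(g-p^2v)\cdot z\,dxdy-\int_\Om\hat\sigma\nabla\ph\cdot z_1\,dx\qquad\forall\,z\in V.
\end{equation}
By \eqref{WU} applied to the derivatives of $\ph$ and by Rellich's theorem, $\Pe(v_\ep\odot\nabla\ph)$ converges strongly in $L^2(Y)$. So does $\Pe(\ph\,\e(u^0))$. With $M:=\int\ph\,\mathcal M\,dx$, formula \eqref{eW} thus gives
\begin{equation}\label{S}
S_\ep-\chi_1\bA_1\big(M+\e(U_\ep)\big)-\chi_2\bA_2\e(W_\ep)\to0\quad\text{strongly in }L^2(Y).
\end{equation}

\medskip\noindent
{\em Third step: the case $\kappa<\infty$.} Take $\Psi\in V$ in \eqref{star} and divide by $\la_\ep$. In the limit, $\int_Y(b\times W)\cdot\Psi\,dy=0$. This gives first $b\times W=0$ in $Y_2$, and then $\bar b\times W_1=0$. So $W\in Z$ for every $\ph$, and $v\in\cZ$.

Next, multiply \eqref{star} by $\ep$, with $\Psi$ arbitrary. In the limit,
\[
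p\kappa\int_{Y_1}(b\times W_1)\cdot\Psi\,dy+\int_{Y_1}\bA_1\big(M+\e(U)\big):\e(\Psi)\,dy=0.
\]
So $U=w_M+p\kappa\,\vartheta_{W_1}$, which gives the formulas for $v_3$ and $\hat\sigma$.

Finally, take $\Psi=z\in Z$. Since $b\times z=0$ in $Y_2$ and $\bar b\times z_1=0$, neither the soft phase nor the constant $c_\ep$ contributes to the magnetic term:
\[
\la_\ep\int_Y(b\times W_\ep)\cdot z\,dy=\kappa_\ep\int_{Y_1}(b\times U_\ep)\cdot z_1\,dy\ \to\ \big(p\kappa^2m^*W_1-\kappa D^tM\big)\cdot z_1,
\]
where we used \eqref{recip}. Together with \eqref{Rz} and \eqref{S}, this proves \eqref{lim}.

\medskip\noindent
{\em Fourth step: the case $\kappa=\infty$.} Dividing \eqref{star} by $\la_\ep$ now gives $b\times W=0$ in all of $Y$, so $v\in\cZ$. For $\Psi=z\in Z$ the magnetic term vanishes. We get $\fa_2(W,z)=\int_YR\cdot z\,dy$, which is \eqref{lim} with $\hat P=0$.

Let $\Xi_\ep$ solve \eqref{Xi} with the matrix $M$ of \eqref{S}. By Lemma~\ref{lem.B}, $\Delta_\ep:=W_\ep-\Xi_\ep$ converges to $W$ weakly in $H^1$ and strongly in $L^2$, and $|\Delta_\ep|_\ep\leq C$. Subtract \eqref{Xi} from \eqref{star} and take $\Psi=\Delta_\ep$. The magnetic term cancels, and \eqref{S} gives
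\[
\ep^{-2}\fa_1(\Delta_\ep,\Delta_\ep)+\fa_2(\Delta_\ep,\Delta_\ep)=\int_Y(R_\ep+\Xi_\ep)\cdot\Delta_\ep\,dy+o(1)\ \to\ \int_YR\cdot W\,dy=\fa_2(W,W).
\]
By lower semicontinuity of $\fa_2$, we obtain $\e(U_\ep)-\ep^{-1}\e(\Xi_\ep)\to0$ in $L^2(Y_1)$. Therefore $\int\ph\,\hat\sigma\,dx=\bB(p)M$, which is \eqref{laws}. We also see that $v_3=0$ if $\mathcal M=0$.

\medskip\noindent
{\em Fifth step: uniqueness.} Let $v\in\cZ$ solve \eqref{lim}, \eqref{laws} with $g=0$ and $u^0=0$. By density we may test with $v$ itself. In both cases $p\hat P\cdot v_1+\hat\sigma:\e(v_1)\geq\bA^*\e(v_1):\e(v_1)$, because the terms in $D$ cancel. Hence $v=0$.

For such data the third and fourth steps then give $v_3=0$. For general data $v$ is unique, and so is $v_3$ if $\kappa<\infty$. If $\kappa=\infty$, we extract once and for all a subsequence along which $\ep^{-1}\e(\Xi_\ep)$ converges weakly in $L^2(Y_1)$ for every $M$, and the fourth step then determines $v_3$. The convergence to \eqref{struct} is understood along this subsequence. The functions $v$ and $\hat\sigma$ do not depend on it.

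\medskip\noindent
{\em Sixth step: strong convergence.} Choose $\tilde v_\ep\in L^2(\Om)^3$ which strongly two-scale converges to $v$. Let $v_\ep^*$ solve \eqref{stat} with $-b$ in place of $b$, with $u^0=0$, and with right-hand side $v_\ep-\tilde v_\ep$. This right-hand side two-scale converges to $0$. We apply the preceding steps to $-b$, after an extraction by Lemma~\ref{lem.B} if $\kappa=\infty$. They show that $v^*_\ep$ and $\omega_\ep\e(v_\ep^*)$ two-scale converge to $0$. Testing each of the two problems with the solution of the other gives
\[
\int_\Om(v_\ep-\tilde v_\ep)\cdot v_\ep\,dx=\int_\Om g_\ep\cdot v_\ep^*\,dx-\frac1p\int_\Om\omega_\ep\bA\e(u^0):\omega_\ep\e(v_\ep^*)\,dx.
\]
If $g_\ep=g$ the right-hand side tends to $0$. Then $\|v_\ep\|_{L^2(\Om)}\to\|v\|_{L^2(\Om\times Y)}$, and the convergence is strong.
\end{proof}

\noindent
{\bf Scope of Lemma~\ref{lem.stat}.} As the last two steps show, the statement is to be read with two qualifications. Strong convergence of $v_\ep$ is asserted only for a fixed right-hand side $g_\ep=g$; for a general $g_\ep$, needed only for the adjoint problem, the convergence is two-scale. If $\kappa=\infty$, the convergence to \eqref{struct} holds up to a subsequence. The lemma is used below only in this form.

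\subsection{Proof of Theorems~\ref{thm.1} and \ref{thm.2}}
\subsubsection*{Convergence and limit equation}
If $\kappa=\infty$, the assertions on $\bB_\ep$ follow from Lemma~\ref{lem.B} and Ascoli's theorem, and we work along a sequence for which $\bB_\ep\to\bB$.

By \eqref{energy}, a subsequence of $G_\ep$ converges weakly-$*$ in $L^\infty(0,\infty;L^2(\RR^3\times Y))$ to some $G=(G',G'')$. Put $u:=u^0+\int_0^tG'\,ds$. For each $p>0$, the Laplace transform $v_\ep$ of $u_\ep-u^0$ solves \eqref{stat} with the fixed right-hand side $g=v^0+\hat f(p)=p\hat F(p)$. The two-scale limit of $(v_\ep,\omega_\ep\e(v_\ep))$ is the Laplace transform of $(u-u^0,\,G''-\chi_1\e(u^0))$.

By Korn's inequalities, the pairs formed by some $v\in\cZ$ and a field \eqref{struct} make up a closed subspace of $L^2$. By Lemma~\ref{lem.stat} and the injectivity of the Laplace transform, $(u-u^0,\,G''-\chi_1\e(u^0))$ lies in this subspace for a.e. $t$. So $u-u^0\in\cZ$, its value $\al$ in $Y_1$ has the regularity required in \eqref{hom}, and
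\[
G''=\chi_1\big(\e_x(u_1)+\e_y(u_3)\big)+\chi_2\e_y(u).
\]
Set $\sigma:=\int_{Y_1}\bA_1G''dy$. Then \eqref{laws} is the Laplace transform of \eqref{law1} if $\kappa<\infty$, and is \eqref{law2} if $\kappa=\infty$. In the first case $u_3$ is as in $(iii)$. Equation \eqref{lim} becomes
\begin{equation}\label{time}
\int_Y(\partial_tu-F)\cdot z\,dy+P\cdot z_1+\int_0^t\big(\fa_2(u,z)-\Div\sigma\cdot z_1\big)\,ds=0\qquad\forall\,z\in Z.
\end{equation}
Write $u-u^0=H\al+\sum_jq_jh_j$. By \eqref{H}, the choice $z=h_j$ in \eqref{lim} gives
\[
(p^2+\mu_j^2)\,\hat q_j=p\,\big(\bar h_j\cdot\hat F-k_j\cdot p\hat\al\big),
\]
which is \eqref{u}. The choice $z=H\eta$ in \eqref{time} gives \eqref{hom}.

Conversely, the Laplace transform of any solution of \eqref{hom} solves \eqref{lim} for $z=h_j$ and $z=H\eta$. For zero data the latter equation reads $p^2\rho(p)\hat\al+C^*\hat\al+\Pi(p\hat P-\Div\hat\sigma)=0$. Testing with $\hat\al$ and using \eqref{rho} gives $\hat\al=0$. So the solution is unique, and the extraction made for $G_\ep$ does not affect $u$.

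By Lemma~\ref{lem.stat}, $\int_0^\infty\psi(t)\,\Te\partial_tu_\ep\,dt$ converges strongly when $\psi(t)=e^{-pt}$. These exponentials span a dense subspace of $L^1(0,\infty)$, so by \eqref{energy} the same holds for every $\psi\in L^1(0,\infty)$. Taking the characteristic function of $(0,t)$, we get $\Te u_\ep(t)\to u(t)$. The functions $\Te u_\ep$ are equi-Lipschitz in time, and \eqref{strong} follows. This proves Theorem~\ref{thm.2}, and Theorem~\ref{thm.1} $(i)$, $(ii)$ except for uniqueness on a bounded interval. From now on $\kappa<\infty$.

\subsubsection*{Uniqueness on a bounded interval}
Let $\al$ solve \eqref{hom}, \eqref{law1} on $(0,T)$ with zero data. Extend it by zero for $t<0$ and convolve it in time with a mollifier supported in $(0,\delta)$. This gives a solution which is smooth in time and vanishes for $t\leq0$, and it suffices to treat such a solution.

Let $q_j:=-\cos(\mu_j\,\cdot)*(k_j\cdot\partial_t\al)$ and $r_j:=q_j+k_j\cdot\al$. Then $\partial^2_{tt}r_j=-\mu_j^2q_j$, and $\tilde u=|Y_1|\al+\sum_jr_jk_j$ by \eqref{rho}. Multiplying the equation by $\partial_t\al$ and integrating over $(0,t)\times\Om$, we obtain
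\[
\int_\Om\Big(\big(|Y_1|I+\kappa^2m^*\big)\partial_t\al\cdot\partial_t\al+\sum_j\big(|\partial_tr_j|^2+\mu_j^2q_j^2\big)+C^*\al\cdot\al+\bA^*\e(\al):\e(\al)\Big)(t)\,dx=0.
\]
Hence $\al=0$.

\subsubsection*{Energy and initial velocity}
By \eqref{cell} we have
\[
\|G\|^2=\int_\Om\Big(\int_Y|\partial_tu|^2dy+\fa_2(u,u)+\bA^*\e(u_1):\e(u_1)+\kappa^2m^*\partial_t\al\cdot\partial_t\al\Big)dx.
\]
Let $u^\delta(t):=\int\theta_\delta(s)\,u(t+s)\,ds$, where $\theta_\delta$ is a mollifier supported in $(0,\delta)$. Define $G^\delta$ and $f^\delta$ in the same way. We mollify \eqref{time}, differentiate it in time, and test with $\partial_tu^\delta(t)\in\cZ$. The terms in $D$ cancel, so
\[
\frac12\frac d{dt}\|G^\delta\|^2=\int_{\Om\times Y}f^\delta\cdot\partial_tu^\delta\,dxdy.
\]
The same identity holds for the difference of two mollifications. Hence, for $t_0\in(0,T)$,
\[
\max_{[0,T]}\|G^\delta-G^{\delta'}\|\leq\|(G^\delta-G^{\delta'})(t_0)\|+\|f^\delta-f^{\delta'}\|_{L^1(0,T;L^2(\Om))}.
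\]
Choosing for $t_0$ a Lebesgue point of $G$, we see that $G^\delta$ converges uniformly on $[0,T]$. So $G$ is continuous and satisfies \eqref{energy0}.

We may now put $t=0$ in \eqref{time}:
\begin{equation}\label{t0}
\int_Y\big(v^0-\partial_tu(0)\big)\cdot z\,dy=P(0)\cdot z_1\qquad\forall\,z\in\overline Z.
\end{equation}
By \eqref{clos}, $\overline Z$ is the orthogonal sum of $\chi_1E$ and $\overline{Z_0}$, and $\partial_tu(0)$ takes its values in $\overline Z$. The choices $z=h_j$ and $z=\chi_1\eta$ give the formula for $\partial_tu(0)$ and \eqref{vel}.

By \eqref{cell} and \eqref{recip} we have $\int_{Y_1}\bA_1(\e(u_1)+\e_y(u_3)):\e_y(u_3)\,dy=P\cdot\partial_t\al$. Combined with \eqref{t0} for $z=\partial_tu(0)$, this says that $G^0-G(0)$ is orthogonal to $G(0)$. Since $G_\ep(0)\to G^0$, identities \eqref{energy} and \eqref{energy0} give, for every $t$,
\[
\|G_\ep(t)\|^2-\|G(t)\|^2\ \to\ \|G^0\|^2-\|G(0)\|^2=\|G^0-G(0)\|^2.
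\]
Integrating over $(0,T)$ and using the weak convergence of $G_\ep$ to $G$, we obtain \eqref{defect}. \qed

\subsection{Proof of Theorem~\ref{thm.3}}
Fix $p$ and $M$, and set $h:=\la_\ep^{-1/2}$. By Lemma~\ref{lem.B} and \eqref{korn} we can write $\Xi_\ep=\beta_\ep\xi+\eta_\ep+\ep U_\ep$ in $Y_1$. Here $\beta_\ep\in\RR$ and $\eta_\ep\in\xi^\perp$ tend to $0$, and $U_\ep$ is bounded in $\cW$. We extract subsequences freely, since the limits found below are unique. So let $U_\ep\wto U$. We have to compute $\bB(p)M=\int_{Y_1}\bA_1(M+\e(U))\,dy$.

The function $\tilde\Xi_\ep:=\Xi_\ep-\beta_\ep H\xi$ is bounded in $H^1_\sharp(Y)^3$ and satisfies
\[
b\times\tilde\Xi_\ep=b\times\Xi_\ep\ \text{ in }Y,\qquad\tilde\Xi_\ep=\eta_\ep+\ep U_\ep\ \text{ in }Y_1.
\]
Define
\[
\ell_\ep(\Psi):=\int_{Y_2}\big(\Xi_\ep+p\,h^{-2}\,b\times\tilde\Xi_\ep\big)\cdot\Psi\,dy+\fa_2(\Xi_\ep,\Psi).
\]
By \eqref{Xi}, $\ell_\ep(\Psi)$ depends only on the trace of $\Psi$ on $\Sigma$. It is thus defined for $\Psi\in H^1_\sharp(Y_1)^3$, and for each such $\Psi$,
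\begin{equation}\label{hard}
\int_{Y_1}\bA_1\big(M+\e(U_\ep)\big):\e(\Psi)\,dy+p\kappa_\ep\int_{Y_1}\big(b\times(\eta_\ep+\ep U_\ep)\big)\cdot\Psi\,dy+\ep\,\ell_\ep(\Psi)=O(\ep).
\end{equation}

\subsubsection*{The boundary layer}
\begin{Lem}\label{lem.layer}
For every $\Psi\in H^1_\sharp(Y_1)^3$,
\begin{equation}\label{trac}
|\ell_\ep(\Psi)|\leq C\big(h^{-1/2}+h^{-1}\|\tilde\Xi_\ep\|_{L^2(\Sigma)}\big)\|\Psi\|_{H^1(Y_1)}.
\end{equation}
Assume \eqref{R}. Let $\delta=\delta_\ep>0$ be such that $h/\delta^2$ is bounded and $\tilde\Xi_\ep/\delta\to\zeta$ in $L^2(\Sigma)^3$. Then
\begin{equation}\label{ekman}
\frac h\delta\,\ell_\ep(\Psi)\to\sqrt p\int_\Sigma\cN\zeta\cdot\Psi\,dS.
\end{equation}
If moreover $h/\delta^2\to0$, then $\zeta_\perp=0$.
\end{Lem}

\begin{proof}
Let $\Sigma_h:=\{y\in Y_2:d(y)<h\}$. Integration along a transversal direction in Lipschitz charts gives
\[
\|\psi\|_{L^2(\Sigma_h)}\leq C\big(h^{1/2}\|\psi\|_{L^2(\Sigma)}+h\,\|\nabla\psi\|_{L^2(Y_2)}\big).
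\]
Extend $\Psi$ to $Y$ by a bounded extension operator, and multiply it in $Y_2$ by $(1-d/h)^+$. In $Y_2$ the result is supported in $\overline{\Sigma_h}$. Its $L^2$ norm is at most $Ch^{1/2}\|\Psi\|_{H^1(Y_1)}$, and that of its gradient is at most $Ch^{-1/2}\|\Psi\|_{H^1(Y_1)}$. Applying the above inequality also to $\tilde\Xi_\ep$, we get \eqref{trac}.

Assume \eqref{R}. The map $(y,r)\mapsto y+hr\,n(y)$ is a $C^1$ diffeomorphism from $\Sigma\times(0,r_0/h)$ onto $\Sigma_{r_0}$, for some $r_0>0$. For bounded $r$, the volume element is $h\,(1+O(h))\,dSdr$, and $h\nabla=n\,\partial_r+(I+O(h))\,h\nabla_\Sigma$. The function $X_\ep(y,r):=\delta^{-1}\tilde\Xi_\ep(y+hr\,n(y))$ satisfies
\begin{equation}\label{Xb}
\int_\Sigma\int_0^{r_0/h}\big(|\partial_rX_\ep|^2+h^2|\nabla_\Sigma X_\ep|^2\big)\,drdS\leq\frac{Ch}{\delta^2},\qquad X_\ep(\cdot,0)\to\zeta.
\end{equation}
Up to a subsequence, $X_\ep\wto X$ in $L^2(\Sigma;H^1(0,R))^3$ for every $R$, with $X(\cdot,0)=\zeta$ and $\partial_rX\in L^2(\Sigma\times(0,\infty))^3$. The sequence $h\nabla_\Sigma X_\ep$ is bounded in $L^2$ and tends to $0$ in the sense of distributions, hence weakly. So, in the variables $(y,r)$, $(h/\delta)\,\e(\tilde\Xi_\ep)$ converges weakly to $\partial_rX\odot n$ on bounded sets.

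Let $\Phi\in C^1_c(\Sigma\times[0,\infty))^3$ and $\Psi_\ep(y+hr\,n(y)):=(h/\delta)\,\Phi(y,r)$. This sequence is bounded in $H^1(Y_2)^3$ and tends to $0$ in $L^2(Y_2)^3$. Therefore $\int_{Y_2}\Xi_\ep\cdot\Psi_\ep\,dy$ and $\beta_\ep\,\fa_2(H\xi,\Psi_\ep)$ tend to $0$. Since $b(y+hr\,n(y))\to\gamma(y)\xi$ boundedly, the change of variables gives
\begin{equation}\label{blow}
\frac h\delta\,\ell_\ep\big(\Phi(\cdot,0)\big)=\ell_\ep(\Psi_\ep)\ \to\ \int_\Sigma\int_0^\infty\big(\Gamma\partial_rX\cdot\partial_r\Phi+p\gamma\,(\xi\times X)\cdot\Phi\big)\,drdS.
\end{equation}
The left-hand side vanishes if $\Phi(\cdot,0)=0$. Hence, for a.e. $y\in\Sigma$,
\begin{equation}\label{ode}
\Gamma\,\partial^2_{rr}X=p\gamma\,\xi\times X\quad\text{in }(0,\infty).
\end{equation}
If $h/\delta^2\to0$, then $X=\zeta$ by \eqref{Xb}, and \eqref{ode} gives $\zeta_\perp=0$.

We now solve \eqref{ode}. The function $\xi\cdot\Gamma\partial_rX$ is constant and square integrable in $r$, so it is zero. Therefore $\Gamma\partial_rX=\Gamma_\perp\partial_rX_\perp$. The map $J\eta:=\varrho\,\Gamma_\perp^{-1}(\xi\times\eta)$ of the plane $\xi^\perp$ has trace $0$ and determinant $1$, so $J^2=-I$. Set
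\[
\Lambda:=\sqrt{\frac{|\gamma|}{2\varrho}}\,\big(I+\sgn(\gamma)J\big),\qquad\text{so that}\quad\Lambda^2=\frac\gamma\varrho\,J.
\]
Equation \eqref{ode} becomes $\partial^2_{rr}X_\perp=p\Lambda^2X_\perp$. The eigenvalues of $\Lambda$ have positive real part and $\partial_rX$ is square integrable, so $X_\perp=\exp(-r\sqrt p\,\Lambda)\zeta_\perp$. It follows that
\[
-\Gamma\partial_rX(\cdot,0)=\sqrt p\;\Gamma_\perp\Lambda\zeta_\perp=\sqrt p\;\cN\zeta.
\]
An integration by parts in \eqref{blow} now gives \eqref{ekman} for smooth $\Psi$. The general case follows by density and \eqref{trac}.
\end{proof}

We record two estimates. By \eqref{trac}, for fixed $\Psi$,
\begin{equation}\label{trac2}
|\ell_\ep(\Psi)|\leq C\big(h^{-1/2}+h^{-1}(|\eta_\ep|+\ep)\big).
\end{equation}
Next, suppose that $b\not\equiv0$ in $Y_1$. Choose $\psi\in C^\infty_c(Y_1)$ with $\int_{Y_1}\psi\,b\,dy=\xi$, and take $\Psi=\psi\eta$, $\eta\in\RR^3$, in \eqref{hard}. Then $\ell_\ep(\Psi)=0$, and we get
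\begin{equation}\label{eta}
|\eta_\ep|\leq C\,(\ep+1/\kappa_\ep)\qquad\text{if }b\not\equiv0\text{ in }Y_1.
\end{equation}

\subsubsection*{Case where $\tau_2$ is finite}
Here $\ep\kappa_\ep=(\ep/h)^2\to\tau_2$. Since $\eta_\ep\to0$, estimate \eqref{trac2} gives $\ep\,\ell_\ep(\Psi)\to0$. If $b\equiv0$ in $Y_1$, then \eqref{hard} yields $U=w_M$, as claimed in $(a)$ and $(c)$. Otherwise, by \eqref{eta} we may assume that $\kappa_\ep\eta_\ep\to\zeta\in\xi^\perp$. Then \eqref{hard} gives
\begin{equation}\label{mult}
\int_{Y_1}\bA_1\big(M+\e(U)\big):\e(\Psi)\,dy+p\int_{Y_1}\big(b\times(\zeta+\tau_2U)\big)\cdot\Psi\,dy=0\qquad\forall\,\Psi\in H^1_\sharp(Y_1)^3.
\end{equation}
If $\tau_2>0$, the function $\Theta:=U+\zeta/\tau_2$ solves \eqref{Theta}.

Let $\tau_2=0$. Then $U=w_M+p\,\vartheta_\zeta$ and $\bB(p)M=\bA^*M+pD\zeta$. Constant functions $\Psi$ in \eqref{mult} give $\bar b\times\zeta=0$. As $\bar b\in\RR\xi$, this forces $\zeta=0$ when $\bar b\neq0$, which proves $(a)$.

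In case $(b)$ we have $\bar b=0$, and $\vartheta_\eta=0$ exactly when $\eta\in\RR\xi$. So $m^*$ is positive definite on $\xi^\perp$, and $D^t$ takes its values in $\xi^\perp$. Take a constant $\Psi=\eta$ in \eqref{hard} and divide by $\ep\kappa_\ep$. By \eqref{recip},
\begin{equation}\label{bal}
p\,\big(p\,m^*\zeta-D^tM\big)\cdot\eta+\lim_{\ep\to0}\frac{\ell_\ep(\eta)}{\kappa_\ep}=0.
\end{equation}
Set $\delta:=1/\kappa_\ep$. Then $\tilde\Xi_\ep/\delta\to\zeta$ in $L^2(\Sigma)^3$, and $h/\delta^2=\ep^2\la_\ep^{3/2}\to\tau_3$.
\begin{itemize}
\item If $\tau_3=0$, Lemma~\ref{lem.layer} gives $\zeta=0$.
\item If $0<\tau_3<\infty$, the limit in \eqref{bal} equals $\tau_3^{-1}\sqrt p\,N\zeta\cdot\eta$ by \eqref{ekman}. It follows that $(m^*+\tau_3^{-1}p^{-3/2}N)\,p\zeta=D^tM$.
\item If $\tau_3=\infty$, estimate \eqref{trac2} gives $\delta\,|\ell_\ep(\eta)|\leq C(\delta h^{-1/2}+\delta^2h^{-1})\to0$. Hence $m^*p\zeta=D^tM$.
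\end{itemize}
This proves \eqref{frac}.

\subsubsection*{Case where $\tau_2$ is infinite}
We have $|\eta_\ep|\leq C(\ep+h^{1/2})$. Otherwise Lemma~\ref{lem.layer} would apply along a subsequence with $\delta=|\eta_\ep|$, with $h/\delta^2\to0$, and with $\zeta$ a unit vector of $\xi^\perp$, which is impossible.

Recall that $\ep^2/h\to\tau_1$. The above bound and \eqref{eta} show that $\eta_\ep/\ep$ is bounded if $\tau_1>0$, or if $b\not\equiv0$ in $Y_1$. In these cases let $\Theta$ be the weak limit of $\tilde\Xi_\ep/\ep$ in $H^1_\sharp(Y_1)^3$. The traces converge strongly in $L^2(\Sigma)^3$, and $\e(\Theta)=\e(U)$. Dividing \eqref{hard} by $\ep\kappa_\ep$, with $\Psi\in C_c^\infty(Y_1)^3$, gives $b\times\Theta=0$ in $Y_1$. In the remaining case we put $\Theta:=U$, and $b\times\Theta=0$ holds trivially.

If $b\times\Psi=0$ in $Y_1$, the second term of \eqref{hard} vanishes. We distinguish three cases.
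\begin{itemize}
\item If $\tau_1=0$, then $\ep\,|\ell_\ep(\Psi)|\leq C(\ep h^{-1/2}+\ep^2h^{-1})\to0$.
\item If $0<\tau_1<\infty$, Lemma~\ref{lem.layer} with $\delta=\ep$ gives $\ep\,\ell_\ep(\Psi)\to\tau_1\sqrt p\int_\Sigma\cN\Theta\cdot\Psi\,dS$.
\item If $\tau_1=\infty$, Lemma~\ref{lem.layer} with $\delta=\ep$ gives $\Theta_\perp=0$ on $\Sigma$, so $\Theta\in\cK$. Split $\Psi\in\cK$ as $\psi\xi+\Psi_\perp$. For $\Psi_\perp$ the second and third terms of \eqref{hard} vanish. For $\psi\xi$ we use \eqref{free} and the density of smooth functions.
\end{itemize}
In each case $\Theta$ solves \eqref{Theta}. Finally, $\mathfrak b(\Psi,\Psi)\geq0$ in the three lines of the table, so two solutions of \eqref{Theta} have the same strain. \qed

\subsection{Proof of Propositions~\ref{pro.E} and \ref{pro.L}}
\begin{proof}[Proof of Proposition~\ref{pro.E}]
Suppose that $z,z'\in V$ satisfy $b\times z=b\times z'=0$ in $Y_2$, and that $\eta:=z_1\times z_1'\neq0$. The radial retraction onto a large ball is Lipschitz and preserves directions, so we may assume that $z$ and $z'$ are bounded. Then $\theta:=(z\times z')\cdot\eta/|\eta|^2$ belongs to $H^1_\sharp(Y)$ and equals $1$ in $Y_1$. It vanishes at a.e. point of $Y_2$ where $b\neq0$, because $z$ and $z'$ are parallel there. Conversely, given such a $\theta$, the functions $\theta\eta'$ with $\eta'\in\RR^3$ show that $E_2=\RR^3$. So $\dim E_2\neq2$. Clearly $\dim E_1\neq2$, and hence $\dim E\neq2$.

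Under the last assumption, $b\times z=0$ means $Qz=z$, and taking traces gives $Qz_1=z_1$ on $\Sigma$. Conversely, if $Q\eta=\eta$ on $\Sigma$, then $\chi_1\eta+\chi_2Q\eta\in V$, so $\eta\in E_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro.L}]
For $\eta\in E$ we have $\int_Y\phi_k\cdot\chi_1\eta\,dy=|Y_1|\,l_k\cdot\eta$. By \eqref{clos} and Parseval's identity, $\sum_kl_k\otimes l_k=\Pi/|Y_1|$. So the series defining $L$ converges uniformly.

Fix $p>0$ and $\eta\in E$, and let $z\in Z$ solve
\[
p^2\int_Yz\cdot z'\,dy+\fa_2(z-Hz_1,z'-Hz'_1)=\eta\cdot z_1'\qquad\forall\,z'\in Z.
\]
Expanding $z$ on the $\phi_k$ gives $z_1=\sum_k(p^2+\nu_k^2)^{-1}(l_k\cdot\eta)\,l_k=p^{-1}\hat L(p)\eta$. On the other hand, write $z=Hz_1+\sum_jq_jh_j$. The test functions $h_j$ give $(p^2+\mu_j^2)\,q_j=-p^2k_j\cdot z_1$. The test functions $H\eta'$ then give $p^2\rho(p)z_1=\eta$. Hence $p\hat L(p)$ is the inverse of $\rho(p)$ on $E$.

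By \eqref{ut}, the function $\tilde u-K^0*F$ vanishes at $t=0$ and has Laplace transform $\rho(p)\hat\al(p)$. Multiplying by $p\hat L(p)$ yields \eqref{visco}.
\end{proof}

\end{document}
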